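\documentclass[10pt]{amsart}

\usepackage{amsthm, amssymb, booktabs}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\NS}{NS}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\Co}{\mathrm{Co}_0}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Enriques manifolds and the Mathieu groups]{Finite groups acting on Enriques manifolds and the Mathieu groups}
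\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14J28, 14J50, 20D08}

\begin{abstract}
We classify the finite groups acting semi-symplectically on Enriques manifolds of $K3^{[n]}$ type, apart from the groups of order $2^a3^b$ with $a>0$.
A group of odd order acts if and only if it is a subgroup of $M_{11}$, and it acts birationally if and only if it is a subgroup of $M_{12}$.
A non-solvable group acts semi-symplectically if and only if it is a subgroup of $M_{11}$ which is intransitive in the action of degree $12$.
In particular, $L_2(11)$ acts on an Enriques sixfold.
\end{abstract}

\maketitle

\section{Introduction}

An Enriques manifold is a compact complex manifold $Y$, not simply connected, whose universal cover $X$ is an irreducible holomorphic symplectic manifold (\cite{OS}, \cite{BNS}).
In dimension two this is an Enriques surface.
Throughout the paper, the term includes the assumption that $X$ is of $K3^{[n]}$ type with $n\geq 2$, that is, a deformation of the Hilbert scheme of $n$ points on a $K3$ surface.
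An automorphism or a birational transformation of $Y$ is called \emph{semi-symplectic} if one of its lifts to $X$ preserves the symplectic form.
All actions are assumed to be faithful.

By Mukai's theorem \cite{Muk}, the finite symplectic groups of $K3$ surfaces are the subgroups of $M_{23}$ with at least five orbits on $24$ points.
Mukai and Ohashi looked for an Enriques counterpart in which the $24$ points are split into two dodecads $\Omega_+$ and $\Omega_-$ (\cite{MO}).
The stabilizer of $\Omega_+$ in $M_{24}$ is $M_{12}$.
The stabilizer in $M_{12}$ of a point of $\Omega_+$ is $M_{11}$, and it is transitive on $\Omega_-$.
For Enriques surfaces the correspondence is only partial: no automorphism has order $11$, and the character of an involution is not determined by its order.
We show that in higher dimension the correspondence is exact for groups of odd order and for non-solvable groups, with no assumption on the character of the action.

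Our method is to study a group together with the covering involution $\epsilon$ of $X$.
Both act on an even unimodular lattice $\Lambda$ of rank $24$ containing $H^2(X,\Z)$.
The eigenlattices $\Lambda_+$ and $\Lambda_-$ of $\epsilon$ have rank $12$, and they take the place of the two dodecads.
The main result is the following.

\begin{theorem}\label{MainThm}
Let $G$ be a finite group.
\begin{enumerate}
\item Suppose that $|G|$ is odd.
Then $G$ acts birationally on some Enriques manifold if and only if it is isomorphic to a subgroup of $M_{12}$.
It acts biregularly on some Enriques manifold if and only if it is isomorphic to a subgroup of $M_{11}$.
All these actions are semi-symplectic.
\item Suppose that $G$ is not solvable.
Then $G$ acts on some Enriques manifold by semi-symplectic automorphisms if and only if it is isomorphic to a subgroup of $M_{11}$ with at least two orbits on $\Omega_-$.
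\item Suppose that $|G|$ has a prime factor greater than $3$.
Then $G$ acts on some Enriques manifold by semi-symplectic automorphisms if and only if it is isomorphic to a subgroup of one of the four groups in Table~$\ref{table1}$.
Each of the four acts on an Enriques sixfold.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The maximal groups and the models}\label{table1}
\begin{tabular}{clrlll}
\toprule
No. & Group & Order & Orbits on $\Omega_+$ & Orbits on $\Omega_-$ & Model \\ \midrule
{[1]} & $L_2(11)$ & $660$ & $1,\ 11$ & $1,\ 11$ & Subsection~\ref{gluing} \\
{[2]} & $\fA_6$ & $360$ & $1,\ 1,\ 10$ & $6,\ 6$ & Hilbert scheme \\
{[3]} & $\fS_5$ & $120$ & $1,\ 5,\ 6$ & $2,\ 10$ & Hilbert scheme \\ \midrule
{[4]} & $2^4{:}\fD_{10}$ & $160$ & --- & --- & Hilbert scheme \\ \bottomrule
\end{tabular}
\end{table}

In Table~\ref{table1}, $\fD_{10}$ is the dihedral group of order $10$, acting on the group $2^4$ of even sign changes of five letters.
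The group No.~[4] is not contained in $M_{12}$, so the Mathieu groups do not account for all solvable groups of even order.
We do not classify the groups of order $2^a3^b$ with $a>0$, and we do not treat other deformation types of $X$.

On Enriques surfaces, involutions were classified into $18$ types by Ito--Ohashi \cite{IO}, through the pair formed by the symplectic lift and the covering involution.
Mukai--Ohashi \cite{MO} classified the groups acting with the character of $M_{11}$, and Brandhorst--Hofmann \cite{BH} found all finite groups by computer.
The actions of No.~[2] and [3] on surfaces are in \cite{MO}, and that of No.~[4] is in Kondo \cite{Kon1}.
Symplectic groups of manifolds of $K3^{[n]}$ type were related to the Conway group by Huybrechts \cite{Huy1} and Mongardi \cite{Mon2}, after Gaberdiel--Hohenegger--Volpato \cite{GHV}.
Symplectic actions of $L_2(11)$ on fourfolds, which have no free involution, appear in \cite{Mon1} and \cite{HM2}.
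Our proof relies on the recent description of free involutions by Macr\`i--Mongardi \cite{MM}, and on a few entries of the computer classification of H\"ohn--Mason \cite{HM1}.
The use of a Niemeier lattice goes back to Kondo and Mukai \cite{Kon2}, and its Enriques version to \cite[Appendix~A]{MO}.

Section~2 contains the results that we quote on lattices and on the Conway group.
Section~3 describes the covering involution.
In Section~4 we show that transformations of odd order are semi-symplectic and have the characters of elements of $M_{12}$.
In Section~5 we reduce the groups in Theorem~\ref{MainThm}~(3) to Table~\ref{table1}.
The actions are constructed in Section~6, where the proof of Theorem~\ref{MainThm} is finished.

\section{Preliminaries}

We use the theory of discriminant forms and gluing of \cite{Nik}.
For a lattice $L$, the lattice $L(m)$ has the form multiplied by $m$, and $A_L=L^*/L$.
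The root lattices $A_l$, $D_l$, $E_l$ are negative definite, and a \emph{root} is a vector of norm $-2$.
With $U$ the hyperbolic plane, we put
\[
E=U\oplus E_8,\qquad N=U\oplus E(2),\qquad I=\langle 1\rangle\oplus\langle -1\rangle\oplus E,\qquad J=U\oplus E.
\]
Thus $I$ and $J$ are the odd and the even unimodular lattice of signature $(2,10)$.
The vectors of $N$ whose two $U$-coordinates have the same parity form a sublattice $I(2)$ of index $2$.
It contains every vector of $N$ of norm $2$ modulo $4$, and $\rmO(N)=\rmO(I)$ (\cite{All}).

If a finite group $G$ acts on $L$, then $L^G$ is the invariant lattice and $L_G$ is its orthogonal complement.
When $L$ is unimodular, $A_{L_G}\cong A_{L^G}$ is killed by $|G|$ and $G$ acts trivially on it.

Let $X$ be of $K3^{[n]}$ type with $n\geq 3$, and let $\omega$ be its symplectic form.
By Markman \cite[Section~9]{Mar}, $H^2(X,\Z)$ is canonically the orthogonal complement of a primitive vector $v$, with $v^2=2n-2$, in an even unimodular lattice $\Lambda$ of signature $(4,20)$.
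The birational transformations of $X$ act faithfully on $\Lambda$ and send $v$ to $\pm v$.

\begin{definition}
A \emph{wall class} is a non-zero $w\in\Lambda$ with $w^2\geq -2$ and $0\leq (w,v)\leq v^2/2$.
It is \emph{divisorial} if $w^2=-2$ and $(w,v)=0$, or if $w^2=0$ and $(w,v)\in\{1,2\}$.
\end{definition}

We use the Torelli theorem and the description of the cones in the following form.

\begin{proposition}[\cite{Mar}, \cite{BM}, \cite{BHT}]\label{Torelli}
\begin{enumerate}
\item Let $\omega\in v^{\perp}\otimes\C$ be a period and $\kappa\in v^{\perp}\otimes\R$ a vector of positive norm orthogonal to $\omega$.
There is a marked manifold with period $\omega$ and K\"ahler class $\kappa$ if and only if no wall class is orthogonal to both $\omega$ and $\kappa$.
\item If $X$ is projective, then the hyperplanes $w^{\perp}$, for divisorial $w$ orthogonal to $\omega$, are locally finite in the positive cone.
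The interior of the movable cone is one of the chambers.
\item A Hodge isometry of $\Lambda$ which fixes $v$ and a K\"ahler class is induced by an automorphism.
If $X$ is projective, one which fixes $v$ and an interior point of the movable cone is induced by a birational transformation.
\end{enumerate}
\end{proposition}

Let $\LL$ be the negative definite Leech lattice and $\Co=\rmO(\LL)$.

\begin{proposition}[\cite{GHV}, \cite{Huy1}, {\cite[Sections~3 and 5]{Mon2}}]\label{Leech}
Let $G$ be a finite group of symplectic birational transformations of a projective $X$.
\begin{enumerate}
\item If $G$ fixes $v$, then $\Lambda_G$ is negative definite without roots, and there is an embedding $G\subset\Co$ with $\Lambda_G\cong\LL_G$ equivariantly.
In particular $\rank\LL^G\geq 4$.
\item If $G$ is biregular, then it fixes $v$.
In this case $\rank\Lambda_g=8$ for $g$ of order $2$, and $\rank\Lambda_g=12$ or $18$ for $g$ of order $3$.
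\end{enumerate}
\end{proposition}

For $G\subset\Co$, let $\overline{G}$ be the pointwise stabilizer of $\LL^G$.
It is the group of isometries of $\LL_G$ which are trivial on the discriminant group.
In the situation of Proposition~\ref{Leech} it is therefore also the pointwise stabilizer of $\Lambda^G$.
An isometry has \emph{Frame shape} $\prod k^{m_k}$ if its characteristic polynomial is $\prod(t^k-1)^{m_k}$.

\begin{proposition}[\cite{Atlas}, {\cite[Table~1]{HM2}}, {\cite[Table~1]{HM1}}]\label{Conway}
Let $G\subset\Co$ and suppose that $r=\rank\LL^G\geq 4$.
\begin{enumerate}
\item The Frame shape of a non-trivial element of odd order in $G$ is one of
\[
1^63^6,\quad 3^8,\quad 1^{-3}3^9,\quad 1^45^4,\quad 1^{-1}5^5,\quad 1^37^3,\quad 1^33^{-2}9^3,\quad 1^211^2,\quad 1^13^15^115^1.
\]
An element of order $8$ whose invariant lattice has rank $6$ has trace $2$.
\item If $11$ divides $|G|$, then $\overline{G}\cong L_2(11)$.
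\item If $r=8$ and $5$ divides $|G|$, then $\overline{G}\cong\fD_{10}$.
\item If $r=6$, then $120$ does not divide $|\overline{G}|$.
\item If $r=5$ and $360$ divides $|\overline{G}|$, then $\overline{G}\cong\fA_6$.
It is unique up to conjugacy, and the $2$-part of $A_{\LL^G}$ is $\Z/4\Z$.
\item If $r=5$ and $|\overline{G}|$ is a proper multiple of $80$, then $\overline{G}$ is conjugate to the subgroup $2^4{:}\fA_5$ of $M_{23}$ with orbits of lengths $1,1,1,5,16$.
\end{enumerate}
\end{proposition}

The groups in (3), (5) and (6) are the entries 20, 72 and 69 of \cite{HM1}.

Finally, let $\cN$ be the Niemeier lattice generated by orthogonal roots $e_i$ $(i\in\Omega_+\cup\Omega_-)$ and the vectors $\frac12\sum_{i\in C}e_i$, where $C$ runs over the Golay code.
For $G\subset M_{24}$, the lattice $\cN_G$ consists of the vectors whose coordinates add up to zero on each orbit.
It has no roots.
If $G$ fixes one of the $24$ points, then $\cN_G=\LL_G$ in the standard coordinates of the Leech lattice.

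\section{Covering involutions of Enriques manifolds}

Let $Y$ be an Enriques manifold with universal cover $X$.
Then $X$ is projective, and the covering group is cyclic, acts faithfully on $\C\omega$, and has order dividing $n+1$ (\cite{OS}).

\begin{theorem}[{\cite[Theorem~1.1]{MM}}]\label{MMThm}
Let $\epsilon$ be a fixed point free automorphism of prime order of a projective manifold $X$ of $K3^{[n]}$ type.
Then $\epsilon$ is an involution.
A general deformation of $(X,\epsilon)$ is a moduli space of stable objects on a twisted $K3$ surface $(S,\beta)$, with the involution induced by an Enriques involution $\iota$ of $S$ which preserves $\beta$ and the Mukai vector.
\end{theorem}

Hence the covering group is a $2$-group and $n$ is odd.
We write $\epsilon$ for its involution, and $\Lambda_{\pm}=\{x\in\Lambda\mid\epsilon x=\pm x\}$.
The space $\Lambda_-\otimes\C$ contains $\omega$, and $\Lambda_+\otimes\R$ contains $v$ and a K\"ahler class.

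A birational transformation of $Y$ lifts to $X$.
Every lift commutes with the covering group, because the latter is faithful on $\C\omega$.
A finite group acting on $Y$ lifts isomorphically to $X$ in two cases: if its order is odd, by the Schur--Zassenhaus theorem, and if it is semi-symplectic, by taking the symplectic lifts.

\begin{lemma}\label{types}
The lattices $\Lambda_+$ and $\Lambda_-$ are both isomorphic to $N$, both to $I(2)$, or both to $J(2)$.
In the last case, $(\Lambda,\epsilon)$ is isomorphic to $J\oplus J$ with the exchange of the factors.
\end{lemma}

\begin{proof}
By Theorem~\ref{MMThm}, we may take for $\Lambda$ the twisted Mukai lattice $\Z\oplus H^2(S,\Z)\oplus\Z$, with $(r,D,s)^2=D^2-2rs$.
The involution fixes $u=(0,0,1)$ and induces $\iota^*$ on $u^{\perp}/u$.
Hence $\epsilon=\exp(c)\circ\iota^*$ for some $c\in H^2(S,\Z)$, where
\[
\exp(c)(r,D,s)=\bigl(r,\ D+rc,\ s+(c,D)+rc^2/2\bigr).
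\]
The relation $\epsilon^2=1$ gives $\iota^*c=-c$, and conjugation by $\exp(x)$ adds $x-\iota^*x$ to $c$.
Write $H^2(S,\Z)=E\oplus E\oplus U$, where $\iota^*$ exchanges the copies of $E$ and is $-1$ on $U$.
Let $e,f$ be the standard basis of $U$.
We may then assume that $c=0$, $e+f$, or $e$.
In the first case $\Lambda_+=E(2)\oplus U$.
In the other two, $\Lambda_+$ is the sum of $E(2)$ and the span of $u$ and $(2,c,0)$, which gives $I(2)$ and $J(2)$ respectively.
The lattice $\Lambda_-$ has signature $(2,10)$ and the opposite discriminant form, so it is isomorphic to $\Lambda_+$.
The last assertion holds because every isometry of the quadratic space $J/2J$ lifts to $J$ (\cite[Theorem~3.6.3]{Nik}).
\end{proof}

We call the three cases \emph{untwisted}, \emph{odd} and \emph{exchange} type.
For the exchange type we write $v=(b,b)$, with $b\in J$ primitive and $b^2=n-1$, and we identify $\Lambda_{\pm}(\frac12)$ with $J$ by $(x,\pm x)\mapsto x$.
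An isometry commuting with $\epsilon$ then induces two isometries of $J$ which are congruent modulo $2$.

\begin{lemma}\label{doublyeven}
Every $x\in\Lambda_+$ orthogonal to $v$ satisfies $x^2\equiv 0\pmod 4$.
\end{lemma}

\begin{proof}
Such an $x$ is the class of an invariant line bundle, which descends to $X/\epsilon$.
Its Euler characteristic $\binom{x^2/2+n+1}{n}$ is therefore even.
This polynomial takes the value $1$ at $x^2=-2$.
By $2$-adic continuity, $(\Lambda_+\cap v^{\perp})\otimes\Z_2$ has no vector of norm $-2$.

Suppose that $x^2\equiv 2\pmod 4$.
Then the type is odd or untwisted, and $x$ and $v$ lie in $I(2)$; in the untwisted case $v\in I(2)$ follows from $(x,v)=0$.
In $I\otimes\Z_2$ the norm of $x$ is a unit, and $x,v$ lie in a unimodular summand of rank at most $3$.
The complement is unimodular of rank at least $9$, so it contains $U$.
Adding to $x$ a vector of this $U$, we get a vector orthogonal to $v$ of norm $-1$ in $I\otimes\Z_2$.
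This is a contradiction.
\end{proof}

The next proposition supplies the free involutions for Section~\ref{examples}.
The use of twisted sheaves and of descent of the Brauer class is the construction of \cite[Proposition~4.4]{MM}.
The computation in $H^2(\Z/2\Z)$ is Beauville's \cite{Bea}; see also \cite{AW}.

\begin{proposition}\label{free}
Let $X$ be of $K3^{[n]}$ type with $n\geq 3$.
Let $\epsilon$ be an anti-symplectic involution of $X$ with $\epsilon v=v$ and $\Lambda_{\pm}\cong J(2)$.
Then $\epsilon$ has no fixed point.
\end{proposition}

\begin{proof}
The fixed locus is smooth and proper over the base of a deformation of $(X,\epsilon)$.
So we may assume that $\omega$ is very general in the period domain of $\Lambda_-$.
We identify $(\Lambda,\epsilon)$ with the model $c=e$ in the proof of Lemma~\ref{types}.
Since $\rmO(J)$ is transitive on primitive vectors of a given norm, we may take $v=(2,e,(1-n)/2)$.

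The period has the form $(0,\omega_S,(e,\omega_S)/2)$.
Here $\omega_S$ is the period of a very general $K3$ surface $S$ with an Enriques involution $\iota$, and $\NS(S)=E(2)$.
Thus $\Lambda$ is the Mukai lattice of $S$ twisted by the $B$-field $e/2$ (\cite{HS}).
The Brauer class $\beta$ of $e/2$ is non-zero, since $f$ is transcendental and $(e,f)=1$.
Let $M$ be the moduli space of stable $\beta$-twisted sheaves with Mukai vector $v$, for a general polarization (\cite{Yos}).
It has the same Hodge lattice $\Lambda$ and the same vector $v$ as $X$, so it is birational to $X$ (\cite[Corollary~9.9]{Mar}, \cite[Section~4]{Huy2}).

We have $\iota^*\beta=\beta$.
Hence $\iota^*$ gives an exact autoequivalence $\Psi$ of the category of twisted sheaves, defined up to tensoring with a line bundle, and $\Psi^2$ is tensoring with a line bundle.
The action of $\Psi$ on $\Lambda$ is a Hodge isometry which fixes $u$ and induces $\iota^*$ on $u^{\perp}/u$.
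It differs from $\epsilon$ by $\exp(\ell)$ with $\ell\in\NS(S)$.
After tensoring, we may assume that it equals $\epsilon$.
Then $\Psi^2\cong\mathrm{id}$, and $\Psi$ induces an involution of $M$ acting as $\epsilon$ on $H^2(M,\Z)$.

Suppose that $\Psi(F)\cong F$ for some $F\in M$.
Let $\mathcal{A}=\mathcal{E}nd(F^{\vee\vee})$, an Azumaya algebra of degree $2$ and class $\beta$.
We obtain an isomorphism $\iota^*\mathcal{A}\cong\mathcal{A}$.
Its square is the identity, because $F$ is simple.
So $\mathcal{A}$ descends to $T=S/\iota$ and defines a class $\gamma\in H^2(T,\Z/2\Z)$.
The pull-back of $\gamma$ is the reduction of $e+\ell$ for some $\ell\in\NS(S)$.
Naturality of the Pontryagin square and Wu's formula give
\[
\gamma\cdot K_T\equiv\gamma^2\equiv (e+\ell)^2/2\equiv 0\pmod 2.
\]
The hyperplane $K_T^{\perp}\subset H^2(T,\Z/2\Z)$ is the image of $H^2(T,\Z)=\mathrm{Pic}(T)$.
Hence the Brauer class of $\gamma$ vanishes, and so does $\beta$.
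This contradiction shows that the involution of $M$ is free.
It acts trivially on $\NS(M)$, so the corresponding involution of the birational model $X$ is free by \cite[Lemma~3.4]{MM}.
\end{proof}

\section{Transformations of odd order}

We begin with a consequence of the Borcherds form on the moduli space of Enriques surfaces.

\begin{lemma}\label{Phi}
Let $g$ be an isometry of $I$ or of $J$ whose order is a power of an odd prime.
Let $\omega$ be a period of this lattice with $g\omega=\zeta\omega$ and $\zeta\neq 1$.
\begin{enumerate}
\item For $I$, some vector of norm $-1$ is orthogonal to $\omega$.
\item For $J$, every non-zero $g$-invariant class in $J/2J$ has a representative $r$ with $(r,\omega)=0$ and $r^2\geq -6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a modular form $\Phi$ of weight $4$ for $\rmO^+(N)=\rmO^+(I)$, with a character of order at most $2$, which vanishes exactly on the hyperplanes orthogonal to the roots of $N$ (\cite{Bor}, \cite{GH}).
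As $g$ has odd order, $\Phi(\omega)=\Phi(g\omega)=\zeta^{-4}\Phi(\omega)$.
Hence $\Phi(\omega)=0$.

(2) We give $J/2J$ the quadratic form $x^2/2$.
Let $K=J^g$.
The invariant classes form the non-degenerate subspace $V=K/2K$.
Let $\lambda\in V$ be non-zero and singular.
Then
\[
\{x\in J\mid (x,\lambda)\equiv 0\bmod 2\}\ \cup\ \{r/2\mid r\in\lambda,\ r^2\equiv 4\bmod 8\}
\]
is a $g$-invariant lattice isomorphic to $I$.
By (1), $\lambda$ has a representative of norm $-4$ orthogonal to $\omega$.

Now let $\lambda\in V$ be non-singular.
Unless $V$ is the anisotropic plane, it is spanned by singular vectors, and one of them, $\lambda_1$, has $(\lambda,\lambda_1)=1$.
Then $\lambda_2=\lambda+\lambda_1$ is singular too.
The representatives $r_1,r_2$ just found have odd inner product, so one of $r_1\pm r_2$ has norm at least $-6$.

Suppose finally that $V$ is the anisotropic plane.
Then $K$ has rank $2$, is orthogonal to $\omega$, and is negative definite.
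As $K^{\perp}$ has rank $10$, the order of $g$ is $3$, $9$ or $11$.
This number kills $A_K$, and $\det K\equiv 3\pmod 4$.
Hence $K(-1)$ is one of
\[
\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
\begin{pmatrix}6&3\\3&6\end{pmatrix},\qquad
\begin{pmatrix}2&1\\1&6\end{pmatrix}.
\]
In each of them the vectors $(1,0)$, $(0,1)$ and $(1,-1)$ have norm at most $6$.
\end{proof}

\begin{proposition}\label{odd}
Let $g$ be a non-trivial birational transformation of $X$ of odd order which commutes with $\epsilon$.
\begin{enumerate}
\item The transformation $g$ is symplectic.
\item It has the same Frame shape on $\Lambda_+$ and on $\Lambda_-$, namely one of
\[
1^33^3,\qquad 3^4,\qquad 1^25^2,\qquad 1^111^1.
\]
If $g$ is biregular, then $3^4$ does not occur.
\end{enumerate}
\end{proposition}

\begin{proof}
As the order is odd, $g$ fixes $v$.

(1) Suppose that $g$ is not symplectic.
Replacing it by a power, we may assume that its order is a prime power.
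Let $\kappa$ be an $\epsilon$-invariant K\"ahler class.
For the untwisted and odd types, Lemma~\ref{Phi}~(1) gives a root of $\Lambda_-$ orthogonal to $\omega$.
It is a wall class orthogonal to $\kappa$, against Proposition~\ref{Torelli}.

For the exchange type, the class of $b$ in $J/2J$ is fixed by both isometries of $J$ induced by $g$.
Lemma~\ref{Phi}~(2), applied to $\Lambda_-(\frac12)$, gives $r\equiv b\pmod{2J}$ with $r^2\geq -6$ and $(r,-r)$ orthogonal to $\omega$.
Put $w=\frac12(b+r,\,b-r)\in\Lambda$.
Then $w^2=(b^2+r^2)/2\geq -2$ and $(w,v)=v^2/2$.
So $w$ is a wall class orthogonal to $\omega$ and $\kappa$, again a contradiction.

(2) The gluing $A_{\Lambda_+}\cong A_{\Lambda_-}$ commutes with $g$.
For the odd and exchange types, these modules are isomorphic to $\Lambda_{\pm}/2\Lambda_{\pm}$.
For the untwisted type, $A_N$ is isomorphic to a submodule of $N/2N$ with quotient $N/2N^*=U/2U$.
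The orthogonal group of this quotient has order $2$, so $g$ is trivial on it.
In all cases the characteristic polynomials of $g$ on $\Lambda_+$ and $\Lambda_-$ agree modulo $2$.
Since the order is odd, they are equal.
Thus all exponents in the Frame shape of $g$ on $\Lambda$ are even.
The assertions follow from Propositions~\ref{Leech} and \ref{Conway}~(1).
\end{proof}

The four shapes in Proposition~\ref{odd} are exactly the cycle shapes of the non-trivial elements of odd order in $M_{12}$.
Below, $3^{1+2}$ is the non-abelian group of order $27$ and exponent $3$, and $11{:}5$ is the non-abelian group of order $55$.

\begin{corollary}\label{oddgroups}
A group $G$ of odd order acting birationally on an Enriques manifold is isomorphic to a subgroup of $3^{1+2}$ or of $11{:}5$.
If the action is biregular, then $|G|\neq 27$.
\end{corollary}

\begin{proof}
Lift $G$ to $X$ and let $\chi$ be its character on $\Lambda_+$.
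Every non-trivial element has prime order.
Let $P$ be a Sylow $p$-subgroup.
For $p=11$, $5$ and $3$, the averages over $P$ of $\chi-1$, $\chi-2$ and $\chi(\chi-3)$ are $11/|P|$, $10/|P|$ and $108/|P|$ respectively.
They are integers, so $|P|\leq 11$, $5$ and $27$.
In the biregular case the average of $\chi-3$ gives $|P|\leq 9$ for $p=3$.

Suppose that $P\cong(\Z/3\Z)^3$.
Since $\rank\Lambda_+^P\geq 2$, at most five conjugate pairs of non-trivial characters occur in $\Lambda_+\otimes\C$, counted with multiplicity.
Each non-trivial element of $P$ is non-trivial on at least three of them.
This gives a ternary code of length $5$, dimension $3$ and minimum distance at least $3$.
There is no such code, since $27\cdot 11>3^5$.
So a Sylow $3$-subgroup embeds in $3^{1+2}$.

The group $G$ is solvable, and a minimal normal subgroup $A$ has order $3$, $9$, $5$ or $11$.
An element of another prime order $q$ acts freely on $A\setminus\{1\}$, so $q$ divides $|A|-1$.
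Hence either $G$ is a $p$-group or $G\cong 11{:}5$.
\end{proof}

\section{Classification}

In this section $G$ is a finite group of symplectic automorphisms of $X$ commuting with $\epsilon$.
We fix a K\"ahler class $\kappa$ invariant under $G$ and $\epsilon$.
Let $\chi_{\pm}$ be the character of $G$ on $\Lambda_{\pm}$.
The group $G$ fixes $v$, $\kappa$ and $\omega$, hence a positive definite plane in each of $\Lambda_{\pm}\otimes\R$.
Propositions~\ref{Leech} and \ref{odd} give
\begin{equation}\label{traces}
\chi_+(g)+\chi_-(g)=8\ \text{ for order }2,\qquad
\chi_{\pm}(g)=3,\ 2,\ 1\ \text{ for order }3,\ 5,\ 11.
\end{equation}

\begin{lemma}\label{centralizer}
If $g\in G$ has order $5$, then its centralizer in $G$ is $\langle g\rangle$.
\end{lemma}

\begin{proof}
By Corollary~\ref{oddgroups}, it suffices to exclude an involution $z$ commuting with $g$.
We have $\rank\Lambda^g=8$, and the pointwise stabilizer $H$ of $\Lambda^g$ is $\fD_{10}$ by Proposition~\ref{Conway}~(3).
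It acts on $X$ by symplectic automorphisms, by Proposition~\ref{Torelli}.
The element $z$ normalizes $H$ and is not in $H$, so $D=\langle H,z\rangle$ is dihedral of order $20$.
Its ten elements outside $\langle gz\rangle$ are involutions, of trace $8$ on $\Lambda$.
Hence
\[
\rank\Lambda^{gz}\ \geq\ \rank\Lambda^D=\tfrac12\rank\Lambda^{gz}+4 .
\]
It follows that $\rank\Lambda^{gz}\geq 8$.
Then $z$ fixes $\Lambda^g$ pointwise and lies in $H$, a contradiction.
\end{proof}

\begin{lemma}\label{A6}
If $\fA_6\subset G\subset\mathrm{Aut}(\fA_6)$, then $G=\fA_6$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\fA_6$ has index $2$ in $G$.
The group $\mathrm{PGL}_2(9)$ has elements of order $10$, so $G$ is $\fS_6$ or $M_{10}$.

The irreducible rational characters of $\fA_6$ of degree at most $10$ are $1$, $\rho_5$, $\rho_5'$, $\rho_9$ and $\rho_{10}$.
By the values \eqref{traces} at elements of odd order, each of $\chi_{\pm}$ restricts to $3+\rho_9$, $2+\rho_5+\rho_5'$ or $2+\rho_{10}$.
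Their values at an involution are $4$, $4$ and $0$, so the last one does not occur.
Proposition~\ref{Conway}~(4) shows that they are not both $3+\rho_9$.

The outer elements of $M_{10}$ exchange $\rho_5$ and $\rho_5'$.
Each of $\rho_5$, $\rho_5'$, $\rho_9$ has two extensions to $\fS_6$, which differ by the sign character.
We call \emph{standard} the extensions contained in the permutation characters of degrees $6$, $6$, $10$.
Their values on a transposition are $3$, $-1$, $3$, and on a product of three transpositions $-1$, $3$, $3$.

\smallskip
\emph{Case 1: both characters restrict to $2+\rho_5+\rho_5'$.}
If $G=\fS_6$, then \eqref{traces} forces all four extensions to be standard.
A subgroup $\fS_5$ then has an invariant lattice of rank $6$, against Proposition~\ref{Conway}~(4).
If $G=M_{10}$, let $h$ be an element of order $8$.
The traces of $h$, $h^2$, $h^4$ on $\Lambda$ are $4$, $0$, $8$.
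So $\rank\Lambda^h=6$, against Proposition~\ref{Conway}~(1).

\smallskip
\emph{Case 2: the two restrictions are different.}
Put $L=\Lambda_{\fA_6}$ and $M=\Lambda^{\fA_6}$; the latter has signature $(4,1)$.
By Proposition~\ref{Conway}~(5), we may identify $L$ with $\cN_{\fA_6}$ for the subgroup No.~[2] of Table~\ref{table1}.
The constituent $\rho_9$ is supported on the orbit $O$ of length $10$, and $\rho_5,\rho_5'$ on the two orbits in $\Omega_-$.
Consider
\[
x=\tfrac12\sum_{i\in\Omega_-}\pm e_i,\qquad y=\tfrac12\sum_{i\in O}\pm e_i,
\]
with as many plus as minus signs on each orbit.
Then $x\in L$ and $x^2=-6$.
By Lemma~\ref{doublyeven}, $\rho_5+\rho_5'$ occurs in $\Lambda_-$, and so $\rho_9$ occurs in $\Lambda_+$.
The vector $y$ is the projection of a vector of $\cN$ supported on $\Omega_+$, and $y^2=-5$.
It represents the unique element of order $2$ in $A_L$.

By Proposition~\ref{Conway}~(5) again, $G$ is non-trivial on $M$.
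It fixes a positive definite $4$-space, so it acts by the reflection in a primitive vector $s\in M$ with $s^2<0$.
Since $M\cap\Lambda_-$ is positive definite, $s\in\Lambda_+$.

Over $\Z[\frac12]$ we have $L=(A_9\oplus A_5\oplus A_5)(2)$.
The $3$-part of $A_L$ is thus $(\Z/3\Z)^2$, with one factor from each $A_5$, and $\epsilon$ acts on it by $-1$.
The reflection in $s\in\Lambda_+$ is therefore trivial on the $3$-part of $A_M\cong A_L$.
Hence $G$ does not exchange $\rho_5$ and $\rho_5'$, and $G=\fS_6$.

A transposition has trace $3$ on $M$, hence trace $5$ on $L$.
So the three extensions are standard.
Then $G$ acts on $L$ through the Weyl group of $A_9\oplus A_5\oplus A_5$, and it is trivial on the odd part of $A_L$.
An odd prime $p$ dividing $s^2$ would give an element $s/p\in A_M$ on which the reflection is $-1$.
So $s^2=-2^k$, and $k\geq 2$ because $\Lambda_G$ has no roots.
The element $s/2^{k-1}$ of $A_M$ has order $2^{k-1}$ and norm $-2^{2-k}$.
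The $2$-part of $A_M$ is $\Z/4\Z$ with a non-degenerate form, which forces $k=2$.
Thus $s/2$ is the element of order $2$ in $A_M$, and $y+s/2\in\Lambda$.
This vector lies in $\Lambda_+\cap v^{\perp}$ and has norm $-6$, against Lemma~\ref{doublyeven}.
\end{proof}

For the remaining case we need two facts on lattices.
Let $A\cong(\Z/2\Z)^4$ be the subgroup of $M_{24}$ which fixes an octad pointwise.
We identify the other $16$ points with $A$.
The Golay words contained in them form the Reed--Muller code $R_1$ of affine functions on $A$.
The restrictions of all Golay words form the code $R_2$ of functions of degree at most $2$.

\begin{lemma}\label{sixteen}
Let $L=\cN_A$.
\begin{enumerate}
\item Every element of order $2$ in $A_L$ has a representative of norm at least $-3$.
\item Let $\Sigma$ be a set of ten non-trivial characters of $A$ such that the other five generate the character group.
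The sublattice of $L$ in the sum of the corresponding eigenlines is $D_{10}(2)$, with the eigenlines as coordinate axes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lattice $L^*$ consists of the projections, to the hyperplane $\sum x_a=0$, of the vectors $x=\sum x_ae_a$ with $2x$ integral and $2x\bmod 2\in R_2$.
The class in $A_L$ is given by the coset of $2x$ in $R_2/R_1$ and by $\sigma=\sum x_a\in\Z/8\Z$.
Thus $|A_L|=2^9$, and for an element of order $2$ we may take $\sigma=0$ or $4$.
The projection has norm $x^2+\sigma^2/8$.

Every coset of $R_1$ in $R_2$ contains a word of weight $0$, $4$ or $6$, and in the first two cases also one of weight $8$.
For $\sigma=0$, put $\pm\frac12$ on the word of weight $4$ or $6$; the norm is $-2$ or $-3$.
For $\sigma=4$, put $\frac12$ on a word of weight $8$, or put $\frac12$ on a word of weight $6$ and $1$ at one further point.
The projection again has norm $-2$ or $-3$.

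(2) For a non-trivial character $\psi$, put $f_{\psi}=\frac14\sum\psi(a)e_a$.
These fifteen vectors are orthogonal of norm $-2$.
The vectors $f_{\psi}\pm f_{\psi'}$ lie in $L$ and span $D_{15}(2)$, which has index $16$ by comparison of determinants.
The non-zero cosets are represented by
\[
e_0-e_a=\tfrac12\sum_{\psi(a)=-1}f_{\psi}\qquad(a\neq 0).
\]
Each of them has a non-integral coordinate outside $\Sigma$.
\end{proof}

\begin{lemma}\label{D10}
If $D_{10}$ is primitive in a unimodular lattice of signature $(2,10)$, then that lattice is even and the orthogonal complement is $\langle 2\rangle\oplus\langle 2\rangle$.
\end{lemma}

\begin{proof}
The complement is positive definite of rank $2$ with discriminant group $(\Z/2\Z)^2$, so it is $\langle 2\rangle\oplus\langle 2\rangle$.
The group $A_{D_{10}}$ is generated by two classes of norm $-\frac52$ modulo $2$.
Each is glued to a class of non-integral norm, that is, of norm $\frac12$ modulo $2$.
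The glue vectors are therefore even.
\end{proof}

\begin{lemma}\label{affine}
Suppose that $|G|$ is divisible by $5$ and not by $11$, and that $G$ has a non-trivial normal elementary abelian $2$-subgroup $A$.
Then $G$ is isomorphic to a subgroup of $2^4{:}\fD_{10}$.
\end{lemma}

\begin{proof}
By \eqref{traces}, an elementary abelian subgroup of order $2^k$ has an invariant lattice of rank $8+2^{4-k}$.
Hence $k\leq 4$.
An element $g$ of order $5$ acts freely on $A\setminus\{1\}$ by Lemma~\ref{centralizer}, so $|A|=16$.
Each of the fifteen non-trivial characters of $A$ then occurs exactly once in $\Lambda\otimes\Q$.
At most ten of them occur in each of $\Lambda_{\pm}$, and the orbits of $g$ have length $5$.
So five occur on one side and ten on the other.
The five form an orbit of $g$ and generate the character group, and the ten are their pairwise products.
A non-trivial element of $A$ acts by $-1$ on exactly four or six of the ten eigenlines.

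We claim that the centralizer $C$ of $A$ is $A$.
Its order is prime to $5$, so it is a $\{2,3\}$-group and is solvable.
If $C\neq A$, let $A'/A$ be a minimal normal subgroup of $G/A$ in $C/A$.
It is elementary abelian, and $g$ has no non-trivial fixed point on it.
As $27$ does not divide $|G|$, it is a $2$-group.
The square of an element of $A'$ lies in $A$ and is trivial on the fifteen eigenlines, so it is $1$.
Then $A'$ is elementary abelian of order greater than $16$, which is impossible.

Thus $G/A$ acts faithfully on the five characters.
It is enough to show that it is not transitive on the ten.
Indeed, a subgroup of $\fS_5$ which contains a $5$-cycle and is not transitive on pairs lies in $\fD_{10}$, and the normalizer of $\langle g\rangle$ is then a complement to $A$.

The group $A\langle g\rangle$ has order $80$ and an invariant lattice of rank $5$.
The pointwise stabilizer of this lattice is larger, because it contains $\fD_{10}$.
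By Proposition~\ref{Conway}~(6) it is $2^4{:}\fA_5$, and $A$ is the normal subgroup $2^4$, since $g$ normalizes $A$.
So Lemma~\ref{sixteen} applies to $\Lambda_A$.
Let $\Lambda'\in\{\Lambda_+,\Lambda_-\}$ be the side with ten characters.
Then $D_{10}$ is primitive in $\Lambda'(\frac12)$.
The group $G$ acts on $D_{10}$ by signed permutations, and trivially on its orthogonal complement.
By Lemma~\ref{D10}, the type is not odd.

We note that a vector $y\in D_{10}^*$ which is $A$-invariant modulo $2D_{10}^*$ lies in $\Z^{10}$.
Otherwise $ay-y$ would have exactly four or six odd coordinates for $a\neq 1$, while the coordinates of a vector of $2D_{10}^*$ all have the same parity.

\smallskip
\emph{Untwisted type.}
The projection $N(\frac12)\to N(\frac12)/I\cong\Z/2\Z$ restricts to a $G$-invariant homomorphism on $D_{10}$, which is non-zero by Lemma~\ref{D10}.
By the note above, it is $x\mapsto\sum_{i\in T}x_i$ for a non-empty proper set $T$ of coordinates, determined up to complement.
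The element $g$ preserves $T$, so $|T|=5$.
The kernel $D_5\oplus D_5$ is the lattice $I_G$, and $G$ is trivial on its discriminant group.
Hence $G$ does not exchange the two summands, and it preserves $T$.

\smallskip
\emph{Exchange type.}
We regard $b$ as a vector of $J=\Lambda'(\frac12)$; it is $G$-invariant modulo $2J$.
Let $y$ be its projection to $D_{10}^*$.
Then $y$ is $G$-invariant modulo $2D_{10}$.
So $y\in\Z^{10}$, and the set $T$ of its odd coordinates is preserved by $G$.
Suppose that $|T|=0$ or $10$.
Then $y\in D_{10}$, so $b-y$ lies in $J^A=\langle 2\rangle\oplus\langle 2\rangle$ and $(b,J^A)\subset 2\Z$.
For $x=(x_1,x_2)\in\Lambda^A$, one of $x_1\pm x_2$ lies in $J^A$, the sign being that of $\Lambda'$.
Hence $(v,x)=(b,x_1+x_2)$ is even.
Thus $v/2$ has order $2$ in the discriminant group of $\Lambda^A$.
By Lemma~\ref{sixteen}~(1), there is $l\in(\Lambda_A)^*$ with $l^2\geq -3$ and $w=v/2+l\in\Lambda$.
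Since $v^2\geq 4$, this $w$ is a wall class.
It is orthogonal to $\omega$ and $\kappa$, a contradiction.
So $T$ is again a non-empty proper invariant set.
\end{proof}

\begin{theorem}\label{upper}
If $|G|$ has a prime factor greater than $3$, then $G$ is isomorphic to a subgroup of a group in Table~$\ref{table1}$.
\end{theorem}

\begin{proof}
If $11$ divides $|G|$, this is Proposition~\ref{Conway}~(2).
Otherwise $|G|=2^a3^b\cdot 5$ with $b\leq 2$, by Corollary~\ref{oddgroups}.
Let $A$ be a minimal normal subgroup.

Suppose that $A$ is abelian.
It is not a $3$-group, since an element of order $5$ would centralize it.
If $|A|=5$, then $G\subset 5{:}4\subset\fS_5$ by Lemma~\ref{centralizer}.
If $A$ is a $2$-group, Lemma~\ref{affine} applies.

Suppose that $A$ is not abelian.
By Burnside's theorem it is simple of order divisible by $5$.
The simple groups of order $2^a3^b\cdot 5$ are $\fA_5$, $\fA_6$ and $\mathrm{PSp}_4(3)$ (\cite{Bra}), and the last has $b=4$.
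The centralizer of $A$ is trivial by Lemma~\ref{centralizer}.
Hence $G\subset\fS_5$, or $G=\fA_6$ by Lemma~\ref{A6}.
\end{proof}

\section{Examples}\label{examples}

It remains to realize the groups of Table~\ref{table1}, and to give a birational action of $3^{1+2}$.

\subsection{Hilbert schemes}

Let $S$ be the $K3$ cover of an Enriques surface, with covering involution $\iota$.
For odd $n$, the induced involution of $S^{[n]}$ is free (\cite[Proposition~4.1]{OS}).
A semi-symplectic group of $S/\iota$ lifts to a symplectic group of $S$ commuting with $\iota$.
It therefore acts semi-symplectically on the Enriques manifold $S^{[n]}/\iota$.

\medskip\noindent
\textbf{Example No.~[2], [3].}\quad
Semi-symplectic actions of $\fA_6$ and $\fS_5$ on Enriques surfaces are constructed in \cite{MO}.

\medskip\noindent
\textbf{Example No.~[4].}\quad
The Enriques surface of type IV in \cite{Kon1} has automorphism group $2^4{:}(5{:}4)$.
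The subgroup $2^4{:}\fD_{10}$ is generated by involutions, so it is semi-symplectic by \cite[Proposition~4.5]{MO}.

\subsection{Actions of exchange type}\label{gluing}

Let $H\subset M_{12}$ be either the group $L_2(11)$ of Table~\ref{table1} or a Sylow subgroup $3^{1+2}$.
It has two orbits on each dodecad, with the lengths in Table~\ref{table2}.

\begin{table}[ht]
\caption{Gluing data}\label{table2}
\begin{tabular}{lllc}
\toprule
$H$ & Orbits on $\Omega_{\pm}$ & $R$ & $B$ \\ \midrule
$L_2(11)$ & $1,\ 11$ & $A_{10}$ & $\left(\begin{smallmatrix}2&1\\1&6\end{smallmatrix}\right)$ \\[3pt]
$3^{1+2}$ & $3,\ 9$ & $A_2\oplus A_8$ & $\left(\begin{smallmatrix}6&3\\3&6\end{smallmatrix}\right)$ \\ \bottomrule
\end{tabular}
\end{table}

Put $L=\cN_H$, and let $\epsilon$ act on it by changing the signs of the coordinates in $\Omega_-$.
Put $P=B\oplus B$, and let $\epsilon$ act on it by exchanging the factors.

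\begin{lemma}\label{glue}
The lattice $L\oplus P$ has an even unimodular overlattice $\Lambda$ in which $L$ and $P$ are primitive, and on which $H\times\langle\epsilon\rangle$ acts with $\Lambda^H=P$ and $\Lambda_{\pm}\cong J(2)$.
\end{lemma}

\begin{proof}
A dodecad contains no smaller non-empty Golay word, and the orbits of $H$ have odd lengths.
So both eigenlattices of $\epsilon$ in $L$ are $R(2)$.
Those in $P$ are $B(2)$.
The group $A_L$ has odd order, since $L=\cN_{H'}$ for a subgroup $H'$ of order $11$ or $27$.
Hence $A_L$ and $A_P$ are the odd parts of $A_{R(2)}\oplus A_{R(2)}$ and $A_{B(2)}\oplus A_{B(2)}$, with $\epsilon$ acting as $(1,-1)$.

The discriminant forms of $R(-1)$ and $B$ are isomorphic.
As the groups have odd order, it suffices to compare the bilinear forms.
In the first row of Table~\ref{table2} they are $\langle\frac{10}{11}\rangle$ and $\langle\frac{2}{11}\rangle$, and $10\equiv 2\cdot 4^2\pmod{11}$.
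In the second row they are $\langle\frac23\rangle\oplus\langle\frac89\rangle$ and $\langle\frac23\rangle\oplus\langle\frac29\rangle$.
So there is an anti-isometry $A_L\to A_P$ commuting with $\epsilon$, which defines $\Lambda$.
The group $H$ extends, because it is trivial on $A_L$.

The gluing is trivial at $2$, so $\Lambda_{\pm}\otimes\Z_2=(R\oplus B)(2)\otimes\Z_2$.
The eigenlattices of an involution of $\Lambda$ are unimodular at odd primes.
Hence $\Lambda_{\pm}(\frac12)$ is even unimodular of signature $(2,10)$.
\end{proof}

Choose a primitive $b\in B$, and put $v=(b,b)\in P$ and $n=b^2+1$.
Let $\kappa$ generate the orthogonal complement of $v$ in $P\cap\Lambda_+$.
Let $\omega$ be a period whose real and imaginary parts span $(P\cap\Lambda_-)\otimes\R$.
A vector $w\in\Lambda$ orthogonal to $\omega$ and $\kappa$ has the form
\begin{equation}\label{w}
w=tv+l,\qquad l\in L^*,\quad t\cdot(b,B)\subset\Z .
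\end{equation}
If $w$ is a wall class, then $0\leq t\leq\frac12$, and $t\neq 0$ because $L$ has no roots.

\medskip\noindent
\textbf{Example No.~[1].}\quad
Let $H=L_2(11)$ and suppose that $b^2$ is prime to $11$.
Then $(b,B)=\Z$, and \eqref{w} shows that no wall class is orthogonal to $\omega$ and $\kappa$.
By Proposition~\ref{Torelli}, there is a manifold $X$ of $K3^{[n]}$ type with period $\omega$ and K\"ahler class $\kappa$, on which $H\times\langle\epsilon\rangle$ acts by automorphisms.
The group $H$ is symplectic, and $\epsilon$ is free by Proposition~\ref{free}.
Thus $L_2(11)$ acts semi-symplectically on the Enriques manifold $X/\epsilon$.
The choice $b^2=2$ gives a sixfold, and other choices give infinitely many dimensions.

\medskip\noindent
\textbf{Example for $3^{1+2}$.}\quad
Let $H=3^{1+2}$ and $b^2=6$.
Then $n=7$, $v^2=12$ and $(b,B)=3\Z$.
A wall class of the form \eqref{w} has $t=\frac13$, hence $(w,v)=4$.
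So no divisorial wall class is orthogonal to $\omega$ and $\kappa$.

Let $\kappa'$ be a very general vector of $(\Lambda_+\cap v^{\perp})\otimes\R$ close to $\kappa$.
A wall class orthogonal to $\omega$ and $\kappa'$ would have the form \eqref{w} with $\epsilon l=-l$.
Then $w+\epsilon w=\frac23v$ would lie in $\Lambda$, which is impossible.
Hence there is a manifold $X$ with period $\omega$ and K\"ahler class $\kappa'$.
On it $\epsilon$ is an automorphism, free by Proposition~\ref{free}, and so $X$ is projective.
By Proposition~\ref{Torelli}~(2), $\kappa$ lies in the interior of the movable cone.
Therefore $H$ acts on $X$ by birational transformations commuting with $\epsilon$, and so it acts birationally on $X/\epsilon$.

\begin{remark}
An element of order $11$ occurs only for the exchange type.
For the other two types it would act non-trivially on $A_N$, whose orthogonal group $\rmO^+_{10}(\F_2)$ has order prime to $11$.
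In particular, the manifolds of Example No.~[1] are not deformations of the quotients $S^{[n]}/\iota$.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{MainThm}$]
Assertion (3) follows from Theorem~\ref{upper} and Examples No.~[1]--[4].

The order of a non-solvable group has a prime factor greater than $3$.
By (3), the non-solvable groups which occur are $\fA_5$, $\fS_5$, $\fA_6$ and $L_2(11)$.
They are intransitive on $\Omega_-$ in the embeddings of Table~\ref{table1}.
The only other non-solvable subgroups of $M_{11}$ are $M_{10}$ and $M_{11}$ (\cite{Atlas}).
These have index prime to $12$, so they are transitive on $\Omega_-$.
This proves (2).

Up to isomorphism, the subgroups of odd order of $M_{12}$ are the subgroups of $3^{1+2}$ and of $11{:}5$.
Those of $M_{11}$ are the same, except $3^{1+2}$ itself (\cite{Atlas}).
So the necessity in (1) is Corollary~\ref{oddgroups}, and the last sentence of (1) is Proposition~\ref{odd}.
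The groups $(\Z/3\Z)^2\subset\fA_6$ and $11{:}5\subset L_2(11)$ act biregularly, and $3^{1+2}$ acts birationally by the last example.
\end{proof}

\end{document}
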